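\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\title{Optimal all-purpose locally differentially private\\ synthetic data release via rejection sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A synthetic data set can replace real data in every statistical analysis if its joint law is close in total variation to that of a real iid sample. We determine how large such a data set can be when it is generated from the $\alpha$-locally differentially private reports of $n$ data owners. Let $N=n\alpha^2$ and let the density on $[0,1]^d$ be $s$-H\"older and bounded away from zero. The largest possible size is of exact order $N^{2s/(2s+d)}$ if $s\ge d/2$ and $(N\log N)^{s/d}$ if $s<d/2$. A non-interactive release attains this size, and no fully interactive protocol exceeds it. For $s>d/4$, drawing iid from a private density estimate is polynomially worse: its exact order is $N^{4s/(4s+3d)}$. If the density may vanish, the exact order drops to $N^{s/(2s+2d)}$. The optimal procedure is a rejection sampler whose coins are built from very noisy, nearly unbiased estimates of the density.
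\end{abstract}

\section{Introduction}

Under local differential privacy each data owner randomizes her own record, and her privacy budget is gone once she has answered. Optimal mechanisms are usually designed for one estimation problem \citep{DJW18,RS20}, while most uses of a data set are unknown when it is collected. \citet{RSS25} therefore asked for a single release that later analysts can use for arbitrary inference tasks. As a proof of concept, they showed that one spline wavelet release estimates a large class of differentiable functionals of a smooth density at the optimal rates, up to logarithms.

An analyst may, however, want to run a goodness-of-fit test, bootstrap a non-smooth statistic, compute a posterior or train a classifier. Guarantees for a list of functionals do not cover these tasks. One guarantee covers them all. Suppose that the private reports are turned into points $\tilde X_1,\dots,\tilde X_m$ whose joint law is within $\delta$, in total variation, of the law of $m$ fresh observations from the unknown density. Then every procedure designed for real data can be applied unchanged, and each of its error probabilities moves by at most $\delta$. The question is how large $m$ can be. In other words, how many real observations are $n$ private reports worth, for all purposes at once?

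The obvious recipe is to estimate the density privately and to draw from the estimate. The private $L^2$ rate for $s$-smooth densities is $N^{-s/(2s+2d)}$, where $N=n\alpha^2$. Tensorizing the Hellinger distance therefore justifies $m\asymp N^{s/(s+d)}$ draws from a density bounded away from zero. We show that polynomially more is possible, and we find the exact limit.

\subsection{Related results}

Private density estimation rates are due to \citet{DJW18} and \citet{BDKS20}, and the cost of adaptation was studied by \citet{CCV25}. Sampling from a private density estimate goes back at least to \citet{WZ10}. \citet{BRS23} showed that interaction can improve rates polynomially, so a lower bound for data release should allow for it.

Private sampling with a total variation guarantee was introduced by \citet{RSSS21} for one output point and a trusted curator; see also \citet{GHKM23}. \citet{CN24} extended it to many points, for finite alphabets and Gaussians, and asked what can be gained from dependent outputs. For Gaussians the gain is at most logarithmic \citep{MYE26}. \citet{A26} found large gains in a different local model, going back to \citet{HBCN20}, in which a single user holds the distribution itself. These works do not treat the usual local model, with one observation per owner, and we know of no earlier result on the present question in that model.

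Without privacy, the sample amplification results of \citet{AGSV20} already show that producing a convincing sample can be easier than learning. Our criterion is the deficiency of \citet{LC64}. A private version of the deficiency was used for another purpose by \citet{IR26}. For $d=1$ our elbow lies at the smoothness $1/2$ familiar from \citet{N96}, but we use no Gaussian approximation.

Several tools are borrowed. The channel is a variant of the bitwise randomized response of \citet{EPK14}. Turning noisy unbiased estimates into coins is the idea of a Bernoulli factory \citep{KO94,NP05}. Estimating an exponential by a product with a Poisson number of factors is the Poisson estimator of \citet{BPRF06}. The lower bounds use the product form of interactive transcripts, as do \citet{DR19} and \citet{JMNR19}, and the inequality of \citet{Az67} for multiplicative systems.

\subsection{Our contribution}

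Let $\F_b$ be a H\"older ball of densities on $[0,1]^d$ that are bounded below by $b$. A synthesizer is called \emph{plug-in} if it computes a distribution from the private data and then draws iid from it. For $\alpha\le1$ and every fixed $\delta\in(0,1)$, the largest attainable $m$ has the following exact order.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\hline
model & synthesizer & largest $m$ & Theorems\\ \hline
$b>0$, $s\ge d/2$ & arbitrary & $N^{2s/(2s+d)}$ & \ref{th:LB}, \ref{th:main}\\
$b>0$, $s<d/2$ & arbitrary & $(N\log N)^{s/d}$ & \ref{th:LB}, \ref{th:main}\\
$b>0$, $s>d/4$ & plug-in & $N^{4s/(4s+3d)}$ & \ref{th:LBplug}, \ref{th:plug}\\
$b=0$, large radius & arbitrary or plug-in & $N^{s/(2s+2d)}$ & \ref{th:LBzero}, \ref{th:zero}\\ \hline
\end{tabular}
\end{center}

The first two rows are the main result. All upper bounds use a non-interactive mechanism, and all lower bounds hold for fully interactive protocols. The lower bounds are strong converses: beyond the stated size, the total variation error tends to one. The third row shows that for $s>d/4$ no density estimator, however it is tuned or randomized, yields optimal synthetic data by iid sampling. For twice differentiable positive densities on $[0,1]$, the recipe above gives $N^{2/3}$ points, the best plug-in method gives $N^{8/11}$, and the optimum is $N^{4/5}$.

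\subsection{Why sampling is cheaper than estimation}

Here is the informal reason for the first two rows. A sample of size $m$ cannot see the density on a finer scale than that of a partition into $K\asymp m^{d/(2s)}$ cubes. A group of $K^2/\alpha^2$ owners determines the density on each cube only up to an error of constant size. This is useless as an estimate. It is enough, though, to toss one coin per cube with success probability almost exactly proportional to the density. Each group therefore yields about $K$ synthetic points, and $m$ points cost $mK/\alpha^2$ owners.

If $s<d/2$, then $K$ is much larger than $m$ and the cost of a single group dominates. Most cubes now receive no point. One can then tolerate a noise variance of order $\log K$ and place points only where the noisy estimate is exceptionally large. This saves a logarithm.

\subsection{Organization of the paper}

Section~\ref{sec:model} sets up the problem and Section~\ref{sec:LB} states the lower bounds. Section~\ref{sec:mech} describes the privacy mechanism. Sections~\ref{sec:plug} and~\ref{sec:rej} treat the plug-in and the rejection synthesizer. Section~\ref{sec:adapt} gives a release that does not depend on the smoothness, and Section~\ref{sec:ex} lists some consequences. The longer proofs are in the Appendix.

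\section{Notations and model assumptions}\label{sec:model}

Let $\X=[0,1]^d$. For $s>0$ and $\underline s=\lceil s\rceil-1$, put
\[
\|f\|_{C^s}=\max_{|\lambda|\le \underline s}\|\partial^\lambda f\|_\infty+\max_{|\lambda|=\underline s}\,\sup_{x\ne y}\frac{|\partial^\lambda f(x)-\partial^\lambda f(y)|}{|x-y|^{s-\underline s}} .
\]
For $0\le b<1<M$, the confidential data $X_1,\dots,X_n$ are iid with law $P_f$ and density
\[
f\in\F_b=\Big\{f:\ \textstyle\int_\X f=1,\ f\ge b,\ \|f\|_{C^s}\le M\Big\}.
\]
Throughout, $\alpha\in(0,1]$ and $N=n\alpha^2$.

\begin{definition}\label{def:prot}
An \emph{$\alpha$-private protocol} is a Markov kernel from $\X^n$ to a space of transcripts $\mathcal Z$ of the form
\[
Q(dz\mid x_1,\dots,x_n)=\prod_{i=1}^nq_i(z,x_i)\,\mu(dz),
\]
where $\mu$ is $\sigma$-finite and the measurable functions $q_i\ge0$ satisfy $q_i(z,x)\le e^\alpha q_i(z,x')$ for all $i,z,x,x'$. It is \emph{non-interactive} if $Q$ is a product of $n$ channels, one for each owner.
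\end{definition}

This covers sequential and full interaction. If owners write on a public board, any number of times and in an adaptive order, the likelihood of the transcript is a product over messages. Collecting the messages of owner $i$ gives $q_i$, and the inequality says that the whole transcript is $\alpha$-differentially private for her. Public randomness is absorbed into $\mu$.

\begin{definition}
A \emph{synthesizer} is a Markov kernel $R$ from $\mathcal Z$ to $\X^m$, with output $\tilde X=(\tilde X_1,\dots,\tilde X_m)$. It is a \emph{plug-in synthesizer} if it generates a random probability measure $G$ from the transcript and then draws $\tilde X$ from $G^m$. The error of the pair $(Q,R)$ is
\[
\Delta_b(Q,R)=\sup_{f\in\F_b}\TV\big(RQP_f^n,\;P_f^m\big).
\]
\end{definition}

The infimum over $R$ is the deficiency of the private experiment with respect to a real sample of size $m$. The synthesizer sees only the transcript, so it needs no trust and spends no privacy budget. The three thresholds of this paper are
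\[
N_*(m)=\begin{cases}m^{1+d/(2s)},&s\ge d/2,\\ m^{d/s}/\log m,&s<d/2,\end{cases}
\qquad N_{\rm pl}(m)=m^{1+3d/(4s)},\qquad N_0(m)=m^{2+2d/s}.
\]

Constants $C,c$ depend only on $s,d,b,M$ and the polynomial degree $p$ of Section~\ref{sec:mech}. The constants $C_\delta,c_\delta,m_\delta$, those hidden in $\lesssim$ and $\asymp$, and the phrase ``$m$ large'' may also depend on $\delta$. None of them depends on $n$, $\alpha$ or $f$.

\section{Minimax lower bounds}\label{sec:LB}

The following results are proved in Appendix~\ref{app:LB}. The first one applies to every way of producing synthetic data.

\begin{theorem}\label{th:LB}
Let $b,\delta\in(0,1)$. There are $c_\delta,m_\delta>0$ such that, if $m\ge m_\delta$ and $N\le c_\delta N_*(m)$, then $\Delta_b(Q,R)\ge1-\delta$ for every $\alpha$-private protocol $Q$ and every synthesizer $R$.
\end{theorem}

The failure is detected by a simple statistic: the sample mean of a bounded function, together with a bound on the size of the empirical coefficients. A plug-in synthesizer faces a further obstacle. To carry enough signal, $G$ must also carry much noise, and two independent draws from $G$ reveal that they share this noise.

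\begin{theorem}\label{th:LBplug}
Let $b,\delta\in(0,1)$ and $s>d/4$. There are $c_\delta,m_\delta>0$ such that, if $m\ge m_\delta$ and $N\le c_\delta N_{\rm pl}(m)$, then $\Delta_b(Q,R)\ge1-\delta$ for every $\alpha$-private protocol $Q$ and every plug-in synthesizer $R$.
\end{theorem}

The model of \citet{RSS25} puts no lower bound on the density. A synthesizer must then avoid the regions where $f$ vanishes, which is much harder.

\begin{theorem}\label{th:LBzero}
There is $M_0=M_0(s,d)$ with the following property. Let $M\ge M_0$ and $\delta\in(0,1)$. There are $c_\delta,m_\delta>0$ such that, if $m\ge m_\delta$ and $N\le c_\delta N_0(m)$, then $\Delta_0(Q,R)\ge1-\delta$ for every $\alpha$-private protocol $Q$ and every synthesizer $R$.
\end{theorem}

Some condition on $M$ is needed here, since for $M$ close to one all densities in $\F_0$ are bounded away from zero.

\section{Piecewise polynomials and the privacy mechanism}\label{sec:mech}

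Fix an integer $p\ge s-1$, $p\geq 0$. Let $\varphi_1,\dots,\varphi_\ell$ be an orthonormal basis, in $L^2(\X)$, of the polynomials of degree at most $p$, and put $B=\sup_x\sum_l|\varphi_l(x)|\ge1$. Let $\mathcal C_j$ be the partition of $\X$ into $K_j=2^{jd}$ dyadic cubes. For $I\in\mathcal C_j$, let $e_{I,l}$ be $\varphi_l$ translated and dilated to $I$, and zero outside $I$. Thus $\|e_{I,l}\|_2^2=1/K_j$. The orthogonal projection of $f$ onto the span $\mathcal V_j$ of these functions is
\[
f_j(x)=\int\kappa_j(x,y)f(y)\,dy,\qquad \kappa_j(x,y)=K_j\sum_{I,l}e_{I,l}(x)e_{I,l}(y).
\]
We have $|\kappa_j|\le B^2K_j$, and $\kappa_j(x,y)=0$ unless $x$ and $y$ lie in the same cube. Comparing $f$ with its Taylor polynomial on each cube gives
\begin{equation}\label{eq:bias}
\|f-f_j\|_\infty\le C2^{-js},\qquad f\in\F_0.
\end{equation}

Put $a=\alpha/(3B)$. A \emph{level $j$ report} of owner $i$ is an array of signs $Z_{i,I,l}$, $I\in\mathcal C_j$, $l\le\ell$, which are independent given $X_i$ and satisfy
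\begin{equation}\label{eq:mech}
\P(Z_{i,I,l}=\pm1\mid X_i)=\tfrac12\big(1\pm a\,e_{I,l}(X_i)\big).
\end{equation}
In all our procedures each owner sends at most one report, at a level fixed in advance.

\begin{proposition}
The mechanism \eqref{eq:mech} is $\alpha$-locally differentially private for every $j$.
\end{proposition}

\begin{proof}
Up to a constant factor, the probability of the array $z$ is $\prod_{I,l}(1+az_{I,l}e_{I,l}(x))$. Since $\sum_{I,l}a|e_{I,l}(x)|\le\alpha/3\le1/2$, this product lies in $[e^{-2\alpha/3},e^{\alpha/3}]$.
\end{proof}

A level $j$ report defines the function $Z_i(x)=(K_j/a)\sum_{I,l}e_{I,l}(x)Z_{i,I,l}$. With $H=3B^2$,
\begin{equation}\label{eq:Z}
|Z_i(x)|\le HK_j/\alpha,\qquad \E[Z_i(x)\mid X_i]=\kappa_j(x,X_i),\qquad\E Z_i(x)=f_j(x).
\end{equation}
For $x\in I$, the value $Z_i(x)$ depends only on the subarray $(Z_{i,I,l})_{l\le \ell}$. This subarray consists of uniform signs when $X_i\notin I$.

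\section{Plug-in synthesizer}\label{sec:plug}

In this section all owners report at the same level $J$, and $\tilde f=n^{-1}\sum_iZ_i(\cdot)$. If the density may vanish, the obvious recipe is optimal.

\begin{theorem}\label{th:zero}
Let $\delta\in(0,1)$. There is $C_\delta$ such that, if $N\ge C_\delta N_0(m)$, then a non-interactive $\alpha$-private protocol and a plug-in synthesizer achieve $\Delta_0\le\delta$.
\end{theorem}

\begin{proof}
Draw from $\hat f=\tilde f_+/\int\tilde f_+$, or from the uniform density if $\tilde f_+=0$. In both cases $\|\hat f-f\|_1\le2\|\tilde f-f\|_1$. By \eqref{eq:bias} and \eqref{eq:Z}, the error is at most
\[
m\,\E\|\tilde f-f\|_1\le Cm\big(2^{-Js}+K_J/\sqrt N\big).
\]
Choose $J$ minimal with $Cm2^{-Js}\le\delta/2$. Then $m^2K_J^2\lesssim N_0(m)$, and the claim follows.
\end{proof}

From now on $b>0$. For a constant $\Gamma\ge1$, chosen large depending on $\delta$, let
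\begin{equation}\label{eq:J}
J=\min\{j:2^{2js}\ge\Gamma m\},\qquad K=K_J\asymp m^{d/(2s)}.
\end{equation}
Draw from $\hat f=\tilde f+1-\int\tilde f$ if this function is nonnegative, and from the uniform density otherwise. The estimator is deliberately undersmoothed. Its noise averages out to first order in the law of the sample.

\begin{theorem}\label{th:plug}
Let $b,\delta\in(0,1)$ and $s>d/4$. There are $\Gamma,C_\delta,m_\delta$ such that this plug-in synthesizer achieves $\Delta_b\le\delta$ whenever $m\ge m_\delta$ and $N\ge C_\delta N_{\rm pl}(m)$.
\end{theorem}

The proof is in Appendix~\ref{app:plug}. By Theorem~\ref{th:LBplug}, further progress requires a different kind of synthesizer.

\section{Rejection synthesizer}\label{sec:rej}

Take $J$ and $K$ from \eqref{eq:J} and put $j_0=\lceil J/2\rceil$. The procedure has parameters $T$ and $r_j,\nu_j$ for $j_0\le j\le J$, which are specified below. Let $L=\lceil2mT\rceil$.

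\medskip\noindent\textbf{Step 1: pilot.} A group of $n_0=\lceil K_{j_0}^22^{Js}/\alpha^2\rceil$ owners reports at level $j_0$. Let $\hat f$ be the average of their functions $Z_i(\cdot)$, clipped pointwise to $[b,M]$.

\medskip\noindent\textbf{Step 2: blocks.} For each $j$, form $r_j$ \emph{blocks} of $2\nu_j$ further owners, who report at level $j$. All blocks are disjoint. In each block the synthesizer draws $\eta\sim\mathrm{Poisson}(\nu_j)$, keeps the first $\eta\wedge2\nu_j$ reports, and overwrites the others with fresh uniform signs. The block then defines
\begin{equation}\label{eq:W}
W(x,z)=\prod_{i=1}^{2\nu_j}\Big(1+\frac{z}{\nu_j}Z_i(x)\Big),\qquad x\in\X,\ z\in\mathbb C.
\end{equation}
This is an almost exactly unbiased estimator of $e^{zf_j(x)}$.

\medskip\noindent\textbf{Step 3: proposals.} Draw $V_1,\dots,V_L$ iid uniformly on $\X$. The \emph{level $j$ rank} of $V_i$ is the number of $i'\le i$ such that $V_{i'}$ and $V_i$ lie in the same cube of $\mathcal C_j$. Find the largest $j\in[j_0,J]$ at which this rank is at most $r_j$, and assign to $V_i$ the level $j$ block whose number equals the rank. If there is no such $j$, call $V_i$ \emph{unserved}. A block can serve many proposals, but at most one in each cube of its level.

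\medskip\noindent\textbf{Step 4: acceptance.} Compute a weight $A_i\in[0,T]$ from the assigned block, with $A_i=1$ if $V_i$ is unserved. Accept $V_i$ with probability $A_i/T$, independently over $i$. Output the first $m$ accepted proposals, padded with a fixed point if there are too few.

\medskip
The parameters and weights depend on the regime.

\smallskip\noindent\emph{Smooth regime, $s\ge d/2$.} Put $T=2M$, $t=2/b$ and
\[
r_j=\lceil6L/K_j\rceil+\lceil4s\rceil(J-j),\qquad\nu_j=\lceil2t^2H^2K_j^2/\alpha^2\rceil .
\]
The weight is
\begin{equation}\label{eq:A1}
A_i=\hat f(V_i)+t^{-1}\,\mathrm{Im}\big(e^{-\ii t\hat f(V_i)}W(V_i,\ii t)\big).
\end{equation}
The levels below $J$ handle proposals that fall into crowded cubes. They avoid a logarithmic loss at $s=d/2$.

\smallskip\noindent\emph{Rough regime, $s<d/2$.} Put $\gamma=d/(2s)-1>0$, $T=m^{\gamma/2}$, $r_J=\lceil4/\gamma\rceil$ and $q=r_J+1$. Take $r_j=0$ for $j<J$, and
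\[
\nu_J=\Big\lceil\frac{q^2H^2K^2}{b^2\alpha^2\log m}\Big\rceil .
\]
The weight is
\begin{equation}\label{eq:A2}
A_i=T\wedge\Big(e^{-1}\hat f(V_i)\,W\big(V_i,1/\hat f(V_i)\big)\Big).
\end{equation}

In both regimes $A_i$ is very noisy, but the pilot error enters its mean only at second order. This is all that rejection sampling needs.

\begin{theorem}\label{th:main}
Let $s>0$ and $b,\delta\in(0,1)$. There are $\Gamma,C_\delta,m_\delta$ such that, for $m\ge m_\delta$, the non-interactive procedure above uses at most $C_\delta N_*(m)/\alpha^2$ owners and achieves $\Delta_b\le\delta$.
\end{theorem}

The proof is in Appendix~\ref{app:rej}. Combining it with the lower bound gives the main result.

\begin{corollary}\label{cor:main}
Let $s>0$ and $b,\delta\in(0,1)$. Let $m^*$ be the largest $m$ for which some $\alpha$-private protocol with $n$ owners and some synthesizer achieve $\Delta_b\le\delta$. As $N=n\alpha^2\to\infty$, uniformly in $\alpha\in(0,1]$,
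\[
m^*\asymp\begin{cases}N^{2s/(2s+d)},&s\ge d/2,\\ (N\log N)^{s/d},&s<d/2.\end{cases}
\]
The same holds if only non-interactive protocols are allowed.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:main} with $\delta$ and Theorem~\ref{th:LB} with $(1-\delta)/2$, and invert $N_*$.
\end{proof}

The last two rows of the table in the Introduction follow in the same way.

\section{Adaptation}\label{sec:adapt}

The levels used so far depend on $s$. They need not be known when the data are collected.

\begin{proposition}
Fix $p$, let $N\ge2$, and divide the owners as evenly as possible among the levels $0,\dots,\lceil\log_2N\rceil$. This release depends only on $n,\alpha,d,p$. For every $s\le p+1$ and all $b,M,\delta$, the error bounds of Theorems~\ref{th:zero}, \ref{th:plug} and~\ref{th:main} are attained by post-processing it, under the hypotheses of those theorems with $N$ replaced by $N/\log N$ and with larger constants.
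\end{proposition}

\begin{proof}
Let $N_\bullet(m)$ be the relevant threshold. Each construction needs at most $C_\delta N_\bullet(m)/\alpha^2$ reports at any one level, and uses only levels $j$ with $2^j\le K_J\lesssim N_\bullet(m)$. If $N/\log N$ exceeds a large multiple of $N_\bullet(m)$, the release contains these reports.
\end{proof}

We do not claim that this logarithm is necessary.

\section{Examples}\label{sec:ex}

Let $\tilde X$ be the output of Theorem~\ref{th:main}, with $m\asymp m^*$.

\subsection{Tests, confidence sets and posteriors}
A level $\beta$ test for real samples has level at most $\beta+\delta$ on $\tilde X$, and loses at most $\delta$ in power. A confidence set loses at most $\delta$ in coverage. The law of a posterior or bootstrap distribution computed from $\tilde X$ is within $\delta$ of its law under real data. The loss $\delta$ is paid only once, even if many analysts choose their methods after seeing each other's results, because their joint output is a single randomized function of $\tilde X$.

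\subsection{Arbitrary functionals}
Let $\Lambda$ be any map from $\F_b$ to a metric space. An estimator with error at most $\rho_m$ with probability $1-\beta$ on real samples has error at most $\rho_m$ with probability at least $1-\beta-\delta$ on $\tilde X$. No differentiability is required. For $s\ge d/2$, the mean of any bounded measurable function is thus estimated at rate $N^{-s/(2s+d)}$.

\subsection{Comparison with task-specific rates}
The size $m^*$ is optimal for all tasks together, and a particular task may allow more. For $L^2$ density estimation with $s\ge d/2$, the synthetic sample gives the rate $N^{-2s^2/(2s+d)^2}$. This exponent is the optimal private exponent $s/(2s+2d)$ multiplied by $1-d^2/(2s+d)^2$. For $d=1$, one may give half of the owners the mechanism of \citet{RSS25}. Their rates for differentiable functionals and Corollary~\ref{cor:main} then hold for the same release.

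\appendix

\section{Auxiliary results and proofs of Section~\ref{sec:LB} on lower bounds}\label{app:LB}

We append $\tilde X$, and $G$ if present, to the transcript $Z$. This changes only $\mu$ in Definition~\ref{def:prot}. Under $P_f^n$ the transcript has density $p_f(z)=\prod_i\int q_i(z,x)f(x)\,dx$. For each $z$, the function $q_i(z,\cdot)$ is either zero or positive everywhere, so all these densities have the same support.

\begin{lemma}\label{lem:D}
Let $f,f'$ be densities with $\TV(P_f,P_{f'})\le\tau\le1/4$, and put $\sigma=2\tau\sqrt N$. On the support of $p_f$, define
\[
D_i(z)=\frac{\int q_i(z,x)(f'-f)(x)\,dx}{\int q_i(z,x)f(x)\,dx}.
\]
Then $p_{f'}/p_f=\prod_i(1+D_i)$ and $|D_i|\le\sigma/\sqrt n\le1/2$. Moreover, $\E_f\exp(t\sum_iD_i)\le e^{t^2\sigma^2/2}$ for all real $t$.
\end{lemma}

\begin{proof}
The numerator is at most $\tau(\sup_xq_i-\inf_xq_i)$ in absolute value, and the denominator is at least $\inf_xq_i$. Hence $|D_i|\le(e^\alpha-1)\tau\le h:=2\alpha\tau=\sigma/\sqrt n$.

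For a set $S$ of owners, $\prod_{i\in S}(1+D_i)$ is the likelihood ratio obtained by giving the owners in $S$ the density $f'$. It has mean one. By inclusion--exclusion, $\E_f\prod_{i\in S}D_i=0$ for every nonempty $S$. Convexity gives $e^{tD_i}\le\cosh(th)+D_i\sinh(th)/h$. Multiplying these bounds and expanding, we get $\E_f\exp(t\sum_iD_i)\le\cosh(th)^n\le e^{nt^2h^2/2}$.
\end{proof}

The next lemma bounds the correlation between an unknown sign vector and anything computed from the transcript.

\begin{lemma}\label{lem:corr}
Let $f_\theta$, $\theta\in\{\pm1\}^K$, be densities such that changing one coordinate of $\theta$ moves $P_{f_\theta}$ by at most $\tau\le1/4$ in total variation. Let $\theta$ be uniform, let $Z$ have density $p_{f_\theta}$ given $\theta$, and put $\sigma=2\tau\sqrt N$. If $u=u(Z)\in\mathbb R^K$ satisfies $\|u\|_2\le\rho_2$ and $\|u\|_1\le\rho_1\le\infty$, then
\[
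\E|\langle\theta,u\rangle|\le\rho_2+\sigma\min\big\{2\rho_2\sqrt K,\ 3\rho_1\sqrt{\log(2K)}\big\}.
\]
\end{lemma}

\begin{proof}
Let $\beta_I=\E[\theta_I\mid Z,\theta_{-I}]$. Apply Lemma~\ref{lem:D} to $f_\theta$ and to the density obtained by flipping $\theta_I$. Let $R_I=\prod_i(1+D_i)$ and $Y_I=\sum_iD_i$. Bayes' formula gives $|\beta_I|=|1-R_I|/(1+R_I)\le1\wedge|\log R_I|$. Since $|\log(1+x)-x|\le x^2$ for $|x|\le1/2$,
\[
|\beta_I|\le|Y_I|+(1\wedge\sigma^2)\le|Y_I|+\sigma .
\]
Each $Y_I$ is sub-Gaussian with variance proxy $\sigma^2$. Therefore $\E\|\beta\|_2\le2\sigma\sqrt K$ and $\E\|\beta\|_\infty\le3\sigma\sqrt{\log(2K)}$.

Order the coordinates and put $\bar\beta_I=\E[\theta_I\mid Z,\theta_{<I}]=\E[\beta_I\mid Z,\theta_{<I}]$. Given $Z$, the sum $\sum_Iu_I(\theta_I-\bar\beta_I)$ has martingale differences and second moment at most $\rho_2^2$. By Jensen's inequality, $\E\sum_I|u_I\bar\beta_I|\le\E\sum_I|u_I\beta_I|$. The last sum is at most $\min\{\rho_2\|\beta\|_2,\rho_1\|\beta\|_\infty\}$.
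\end{proof}

In each proof below we put a prior on $\theta$ and find events $E_\theta\subset\X^m$ such that, averaged over the prior, a real sample lies in $E_\theta$ with probability at least $1-\delta/2$, and $\tilde X$ with probability at most $\delta/2$. This forces an error of at least $1-\delta$.

\subsection{Proof of Theorem~\ref{th:LB}}\label{app:LB1}

Fix a smooth $\psi$ with compact support in $(0,1)^d$, with $\int\psi=0$, $|\psi|\le1$ and $v=\int\psi^2>0$. Divide $\X$ into $K=k^d$ equal cubes $I$, and let $\psi_I$ be $\psi$ translated and dilated to $I$. Put
\[
f_\theta=1+\eps\sum_I\theta_I\psi_I,\qquad\eps=c_0k^{-s},\qquad\theta\text{ uniform on }\{\pm1\}^K.
\]
For small $c_0=c_0(s,d,b,M)\le1/2$, all $f_\theta$ lie in $\F_b$. Let $\Gamma\ge64/(\delta v^2)$ be a constant to be enlarged below. For $m$ large, choose $k$ with $\Gamma\le m\eps^2\le2\Gamma$, so that $K\asymp m^{d/(2s)}$. Lemma~\ref{lem:corr} applies with $\tau=\eps/K$, that is, with $\sigma=2\eps\sqrt N/K$.

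For $x\in\X^m$, let $S_I(x)=\sum_{i\le m}\psi_I(x_i)$. Note that $\|S\|_1\le m$. Define
\[
E_\theta=\big\{\langle\theta,S\rangle\ge m\eps v/2,\quad\|S\|_2^2\le8m/\delta\big\}.
\]
Under $P_{f_\theta}^m$, the statistic $\langle\theta,S\rangle$ has mean $m\eps v$ and variance at most $m$. Also $\E\|S\|_2^2\le m+m^2\eps^2/K\le2m$ for $m$ large. By the inequalities of Chebyshev and Markov, each of the two conditions fails with probability at most $\delta/4$.

For the synthetic sample, apply Lemma~\ref{lem:corr} to $u=S(\tilde X)\one\{\|S(\tilde X)\|_2^2\le8m/\delta\}$. Markov's inequality gives
\[
\P(\tilde X\in E_\theta)\le\frac{2\E|\langle\theta,u\rangle|}{m\eps v}
\le\frac C{\sqrt{\delta\Gamma}}+C\min\Big\{\sqrt{\frac N{\delta mK}},\ \frac{\sqrt{N\log(2K)}}K\Big\}.
\]
Choose $\Gamma$ so that the first term is at most $\delta/4$. The second is at most $\delta/4$ if $N$ is below a small multiple of $\max\{mK,K^2/\log(2K)\}$. This maximum is of order $N_*(m)$.\qed

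\subsection{Proof of Theorem~\ref{th:LBplug}}

Keep the prior and notation of Appendix~\ref{app:LB1}. Since $s>d/4$, we have $K/m^2\to0$. Put $h=\lfloor m/2\rfloor$ and $w=1/(m\sqrt K)$, and define
\[
U_1=\frac1{h^2}\sum_{i,i'\le h}\sum_I\psi_I(x_i)\psi_I(x_{h+i'}),\qquad
U_2=\frac1{h^2}\sum_{i,i'\le h}\sum_I\one_I(x_i)\one_I(x_{h+i'}).
\]
For a probability measure $G$, let $g_I=\int\psi_I\,dG$ and $\omega=\sum_IG(I)^2\ge1/K$. Under $G^m$ we have $\E U_1=\|g\|_2^2$ and $\E U_2=\omega$. A two-sample $U$-statistic with symmetric kernel $\Phi$ has variance at most $2h^{-1}\E(\E[\Phi(X,X')\mid X])^2+h^{-2}\E\Phi(X,X')^2$. Since $\max_IG(I)\le\sqrt\omega$, this gives
\begin{equation}\label{eq:varU}
\Var\,U_1\le\frac{2\|g\|_2^2\sqrt\omega}h+\frac\omega{h^2},\qquad
\Var\,U_2\le\frac{2\omega^{3/2}}h+\frac\omega{h^2}.
\end{equation}

For $G=P_{f_\theta}$ we have $\omega=1/K$ and $\|g\|_2^2\le2\Gamma/(mK)\le w$ for $m$ large. Hence $\E U_1^2\le Cw^2$. For a large constant $\Lambda=\Lambda(\delta)$, the event
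\[
E_\theta=\big\{\langle\theta,S\rangle\ge m\eps v/2,\quad U_1\le\Lambda w,\quad U_2\le\Lambda/K\big\}
\]
therefore has probability at least $1-\delta/2$ under $P_{f_\theta}^m$.

For the synthetic sample, condition on $(\theta,G)$ and let $\Lambda'\ge2\Lambda$. We apply Chebyshev's inequality in three cases.
\begin{itemize}
\item If $\omega>2\Lambda/K$, then \eqref{eq:varU} gives $G^m(U_2\le\Lambda/K)\le C(\sqrt K/m+K/m^2)$.
\item If $\omega\le2\Lambda/K$ and $\|g\|_2^2>\Lambda'w$, then \eqref{eq:varU} gives $G^m(U_1\le\Lambda w)\le C(\sqrt\Lambda/\Lambda'+\Lambda/\Lambda'^2)$.
\item If $\langle\theta,g\rangle<\eps v/4$, then $G^m(\langle\theta,S\rangle\ge m\eps v/2)\le16/(\Gamma v^2)$.
\end{itemize}
For $\Lambda'=\Lambda'(\delta)$ and $m$ large, each bound is at most $\delta/4$. Outside these cases, $\|g\|_2^2\le\Lambda'w$ and $\langle\theta,g\rangle\ge\eps v/4$. By Lemma~\ref{lem:corr} with $u=g\one\{\|g\|_2^2\le\Lambda'w\}$, this event has probability at most
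\[
\frac{4\sqrt{\Lambda'w}}{\eps v}\big(1+2\sigma\sqrt K\big)\lesssim K^{-1/4}+\sqrt{\frac N{mK^{3/2}}} .
\]
Since $mK^{3/2}\asymp N_{\rm pl}(m)$, this is at most $\delta/4$ under the hypothesis of the theorem.\qed

\subsection{Proof of Theorem~\ref{th:LBzero}}

Fix a smooth density $f_0$ that vanishes on $[0,1/2]^d$, and put $M_0=\|f_0\|_{C^s}+1$. Divide $[0,1/2]^d$ into $K=k^d$ equal cubes $I$. Let $\phi_I$ be the copy on $I$ of a fixed smooth bump with compact support in the open cube and $0\le\phi_I\le1$. Then $\int\phi_I=v/K$ for a constant $v\in(0,1)$. For $\theta$ uniform on $\{0,1,2\}^K$, put
\[
f_\theta=\Big(1-\frac{\eps v}K\sum_I\theta_I\Big)f_0+\eps\sum_I\theta_I\phi_I,\qquad\eps=c_0k^{-s}.
\]
For small $c_0\le1/4$, these densities lie in $\F_0$. For a constant $\Gamma$ and $m$ large, choose $k$ with $\Gamma\le m\eps\le2\Gamma$. Then $K^2/\eps^2\asymp N_0(m)$, so we may assume $N\le K^2/(8\eps^2)$.

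\emph{Posterior probabilities.} Let $\pi_y=\P(\theta_I=y\mid Z,\theta_{-I})$. Apply Lemma~\ref{lem:D}, with $\tau=\eps/K$, to the densities with $\theta_I=1$ and $\theta_I=2$. Since $f_\theta$ is affine in $\theta_I$, we have $\pi_2/\pi_1=\prod_i(1+D_i)$ and $\pi_0/\pi_1=\prod_i(1-D_i)$. Hence
\[
\frac{\pi_0\pi_2}{\pi_1^2}=\prod_i(1-D_i^2)\ge1-\sigma^2\ge\frac12,
\qquad\text{so}\qquad \pi_1\le\sqrt{2\pi_0\pi_2}\le2\pi_0+\frac{\pi_2}4 .
\]
Put $\chi(0)=-2$, $\chi(1)=1$ and $\chi(2)=-1/4$. Then $\E[\chi(\theta_I)\mid Z,\theta_{-I}]\le0$.

Let $O(x)$ be the set of cubes $I$ that contain a point of $x\in\X^m$, and let $\lambda=m\eps v/3$. Define
\[
E_\theta=\Big\{|O|\le4\lambda,\quad\sum_{I\in O}\chi(\theta_I)\ge\lambda/4\Big\}.
\]

\emph{Synthetic sample.} The set $O(\tilde X)$ is a function of $Z$. Given $Z$, reveal the $\theta_I$, $I\in O$, one at a time. Each $\chi(\theta_I)$ has conditional mean at most $0$ and conditional variance at most $4$. Chebyshev's inequality for the martingale part gives $\P(\tilde X\in E_\theta)\le16\lambda/(\lambda/4)^2=256/\lambda$.

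\emph{Real sample.} Let $n_y$ count the sample points in cubes with $\theta_I=y$. Then $n_0=0$. Given $\theta$, the count $n_y$ is binomial with mean $3y\lambda\,\#\{I:\theta_I=y\}/K$, and this mean is $y\lambda(1+o_\P(1))$ as $m\to\infty$. Two points share a cube with probability at most $m^2K(2\eps/K)^2=o(1)$. So, with probability at least $1-C/\lambda-o(1)$, no two points share a cube, $|n_1-\lambda|\le\lambda/8$ and $|n_2-2\lambda|\le\lambda/2$. On this event $|O|\le4\lambda$ and $\sum_{I\in O}\chi(\theta_I)=n_1-n_2/4\ge\lambda/4$.

Since $\lambda\ge\Gamma v/3$, choosing $\Gamma$ large completes the proof.\qed

\section{Proof of Theorem~\ref{th:plug} on the plug-in synthesizer}\label{app:plug}

For $m$ large, \eqref{eq:bias} shows that $f_J$ is a density with $f_J\ge b/2$. Pinsker's inequality gives $\TV(P_{f_J}^m,P_f^m)\le C/\sqrt\Gamma$, which is at most $\delta/2$ for $\Gamma$ large. It remains to compare the synthetic sample with $P=P_{f_J}^m$.

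Let $u=\sum u_{I,l}e_{I,l}\in\mathcal V_J$, so that $\sum u_{I,l}^2=K\|u\|_2^2$. Then $\langle u,Z_i(\cdot)\rangle=a^{-1}\sum u_{I,l}Z_{i,I,l}$. Given $X_i$, this is a sum of independent terms with mean $u(X_i)$, and $|u(X_i)|\le B\sqrt K\|u\|_2$. Apply Hoeffding's lemma first given $X_i$, and then to $u(X_i)$. The function $\xi=\hat f-f_J$ is the orthogonal projection of $\tilde f-f_J$ onto the mean zero functions in $\mathcal V_J$. We obtain
\begin{equation}\label{eq:subg}
\E e^{\langle u,\xi\rangle}\le e^{\varsigma^2\|u\|_2^2/2}\quad\text{for all }u\in L^2(\X),\qquad\varsigma^2=CK/N.
\end{equation}

Let $\mathcal E=\{\|\xi\|_\infty\le b/2\}$. On $\mathcal E$ we have $\hat f\ge0$. Applying \eqref{eq:subg} to the $\ell K$ coefficients $K\langle e_{I,l},\xi\rangle$ gives $\P(\mathcal E^c)\le CKe^{-cN/K^2}$. This tends to zero, because $N/K^2\gtrsim m/\sqrt K$ is a positive power of $m$ when $s>d/4$.

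The law of $\tilde X$ is the sum of a measure of mass $\P(\mathcal E^c)$ and the measure with $P$-density $\rho(x)=\E[\one_{\mathcal E}\prod_{i\le m}\hat f(x_i)/f_J(x_i)]$. Let primes denote an independent copy. Since $\int\xi=0$, we have $\int\hat f\hat f'/f_J=1+\int\xi\xi'/f_J$, and this is nonnegative on $\mathcal E\cap\mathcal E'$. Therefore
\[
\int(\rho-1)^2\,dP\le\E\exp\Big(m\int\frac{\xi\xi'}{f_J}\Big)-1+2\P(\mathcal E^c).
\]
Put $t=2m\varsigma/b$, and let $\zeta$ be a standard Gaussian vector in $\mathcal V_J$, independent of $\xi'$. Using \eqref{eq:subg} twice,
\[
\E\exp\Big(m\int\frac{\xi\xi'}{f_J}\Big)\le\E e^{t^2\|\xi'\|_2^2/2}=\E e^{t\langle\zeta,\xi'\rangle}\le\E e^{t^2\varsigma^2\|\zeta\|_2^2/2}=(1-t^2\varsigma^2)^{-\ell K/2},
\]
provided $t\varsigma<1$. Now $Kt^2\varsigma^2\le Cm^2K^3/N^2$, which is as small as we wish if $C_\delta$ is large. Hence the law of $\tilde X$ is within $\delta/2$ of $P$ for $m$ large.\qed

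\section{Proofs of Section~\ref{sec:rej} on the rejection synthesizer}\label{app:rej}

\subsection{Two lemmas}

The first lemma shows that one block acts as $K_j$ independent estimators.

\begin{lemma}\label{lem:block}
Consider a level $j$ block with parameter $\nu$. Assume $K_j\ge10M$ and put $v=H^2K_j^2/(\alpha^2\nu)$. There is a random function $W^*$ whose restrictions to $x\in I$, $I\in\mathcal C_j$, are independent, and which can be coupled with \eqref{eq:W} so that $\P(W\ne W^*)\le e^{-\nu/3}$. Let $q\ge1$ and $q|z|HK_j/(\alpha\nu)\le1/2$. Then, for all $x$:
\begin{enumerate}
\item[(i)] $|\E W^*(x,z)-e^{zf_j(x)}|\le2e^{-\nu}$;
\item[(ii)] if $z=\ii t$ with $t$ real, then $|W|$ and $|W^*|$ at $(x,z)$ are at most $e^{t^2v}$;
\item[(iii)] if $z>0$, then $W$ and $W^*$ are positive at $(x,z)$, and $\E W^*(x,z)^q\le\exp(2MB^2qz+q^2z^2v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend the data of the block to an infinite iid sequence. Its first $\eta$ points form a Poisson process with intensity $\nu f$. The restrictions of this process to the cubes are independent. The cube $I$ contains $\eta_I$ points, where $\eta_I$ is Poisson with mean $\mu_I\le\nu M/K_j$.

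For each $I$ separately, generate $2\nu$ independent subarrays. The first $\eta_I\wedge2\nu$ follow \eqref{eq:mech} at the points in $I$, and the others are uniform signs. For $x\in I$, define $W^*(x,z)$ from these subarrays by \eqref{eq:W}. The restrictions of $W^*$ are then independent.

In the actual block, the $I$-subarray of a report is uniform if its owner lies outside $I$ or if the report was overwritten. All subarrays are independent given the data and $\eta$, and \eqref{eq:W} is symmetric in the reports. So on $\{\eta\le2\nu\}$, the functions $W$ and $W^*$ have the same conditional law. Finally, $\P(\eta>2\nu)\le e^{-\nu/3}$.

(i) Given the points $Y_1,\dots,Y_{\eta_I}$ in the cube $I\ni x$, the mean of $W^*(x,z)$ is $\prod_{i\le\eta_I\wedge2\nu}(1+z\kappa_j(x,Y_i)/\nu)$. The same product over all $i\le\eta_I$ has mean
\[
\exp\Big(\int_I\frac{z\kappa_j(x,y)}{\nu}\,\nu f(y)\,dy\Big)=e^{zf_j(x)}.
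\]
Each factor has modulus at most $2$. The two means therefore differ by at most
\[
2\E\big[2^{\eta_I}\one\{\eta_I>2\nu\}\big]\le2\cdot4^{-\nu}\,\E4^{\eta_I}=2\cdot4^{-\nu}e^{3\mu_I}\le2e^{-\nu}.
\]

(ii) By \eqref{eq:Z}, each of the $2\nu$ factors has modulus at most $(1+t^2v/\nu)^{1/2}$.

(iii) Each factor is at least $1/2$, and $W^*(x,z)^q\le\exp(qz\sum_iZ_i(x)/\nu)$. Given the points, Hoeffding's lemma bounds the mean of the right-hand side by $\exp(y\eta_I+q^2z^2v)$, where $y=qzB^2K_j/\nu\le1$. To finish, $\E e^{y\eta_I}=e^{\mu_I(e^y-1)}\le e^{2\mu_Iy}\le e^{2MB^2qz}$.
\end{proof}

The second lemma shows that only the bias of the weights matters.

\begin{lemma}\label{lem:rej}
Let $f\in\F_b$, $T\ge2M$ and $L=\lceil2mT\rceil$. Let $V_1,\dots,V_L$ be iid uniform and measurable with respect to a $\sigma$-field $\mathcal H$. Suppose that, given $\mathcal H$, the proposals are accepted independently with probabilities $g_i/T$. Then the law of the first $m$ accepted proposals, padded if necessary, is within
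\[
e^{-m/4}+\Big(\frac{3m}b\max_{i\le L}\E\big(g_i-f(V_i)\big)^2\Big)^{1/2}
\]
of $P_f^m$ in total variation.
\end{lemma}

\begin{proof}
Suppose first that $g_i=f(V_i)$. Given the acceptance indicators, the accepted proposals are iid with density $f$. Their number is binomial with mean $L/T\ge2m$, so it is below $m$ with probability at most $e^{-m/4}$.

In general, since $b/T\le f/T\le1/2$, the Kullback--Leibler divergence of $\mathrm{Bernoulli}(g_i/T)$ from $\mathrm{Bernoulli}(f(V_i)/T)$ is at most $2(g_i-f(V_i))^2/(bT)$. Sum over $i$ given $\mathcal H$, apply the inequalities of Pinsker and Jensen, and use $L/T\le3m$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Recall that constants $C$ do not depend on $\Gamma$. Take $m$ large throughout.

\emph{Pilot.} Clipping can only reduce the distance to $f(x)\in[b,M]$. By \eqref{eq:bias}, \eqref{eq:Z} and the fourth moment bound for an average of bounded iid variables,
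\begin{equation}\label{eq:pilot}
\sup_x\E|\hat f(x)-f(x)|^4\le C\Big(2^{-4j_0s}+\frac{K_{j_0}^4}{(n_0\alpha^2)^2}\Big)\le C2^{-2Js}.
\end{equation}
The pilot costs $n_0\alpha^2\lesssim K\sqrt m\lesssim N_*(m)$.

\emph{Reduction to a bias bound.} In both regimes, every block has $\nu_j\ge K$ and there are $\lesssim m$ blocks. By Lemma~\ref{lem:block}, replacing every $W$ by its $W^*$ changes the law of the output by $\lesssim me^{-K/3}=o(1)$. We make this replacement, independently for the different blocks.

Let $\mathcal H$ be generated by the proposals and the pilot. The assignment of blocks is $\mathcal H$-measurable, and no pair consisting of a block and one of its cubes is used twice. So the $A_i$ are independent given $\mathcal H$, and Lemma~\ref{lem:rej} applies with $g_i=\E[A_i\mid\mathcal H]$. We show below that $A_i\in[0,T]$ and
\begin{equation}\label{eq:goal}
\max_i\E\big(g_i-f(V_i)\big)^2\le C\big(2^{-2Js}+m^{-2}\big).
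\end{equation}
By \eqref{eq:J}, the error is then at most $C/\sqrt\Gamma+o(1)$ uniformly over $\F_b$. This is at most $\delta$ for $\Gamma$ and $m$ large.

We use one bound on ranks. A rank above $r$ requires $r$ earlier proposals in the same cube, so
\begin{equation}\label{eq:rank}
\P(\text{the level $j$ rank of $V_i$ exceeds }r)\le\binom LrK_j^{-r}\le\min\Big\{\frac L{K_j},\frac{eL}{rK_j}\Big\}^r .
\end{equation}

\emph{Smooth regime.} Here $t^2v\le1/2$, and Lemma~\ref{lem:block} applies with $q=1$ and $z=\ii t$. By part (ii), $|A_i-\hat f(V_i)|\le2/t=b$, so $A_i\in[0,2M]$. If $V_i$ is served at level $j$, part (i) gives, with all functions evaluated at $V_i$,
\[
\big|g_i-\hat f-t^{-1}\sin\big(t(f_j-\hat f)\big)\big|\le Ce^{-K}.
\]
Since $|\sin u-u|\le u^2/2$, it follows from \eqref{eq:bias} that
\begin{equation}\label{eq:b1}
|g_i-f|\le C\big(2^{-js}+(\hat f-f)^2+e^{-K}\big).
\end{equation}
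Put $\lambda=\lceil4s\rceil$. By \eqref{eq:rank} and $r_j\ge6L/K_j$, the level $j$ rank exceeds $r_j$ with probability at most $2^{-r_j}\le2^{-\lambda(J-j)}$. So $V_i$ is served at a given level $j<J$ with probability at most $2^{-\lambda(J-j-1)}$. It is unserved with probability at most $2^{-\lambda(J-j_0)}\le C2^{-2Js}$, and then $|g_i-f|\le C$. The pilot is independent of the proposals, so \eqref{eq:pilot} and \eqref{eq:b1} yield
\[
\E\big(g_i-f(V_i)\big)^2\le C\sum_{j\le J}2^{-\lambda(J-j-1)}2^{-2js}+C2^{-2Js}+Ce^{-2K}\le C2^{-2Js}.
\]
This proves \eqref{eq:goal}. Since $K\lesssim m$, the blocks cost
\[
\alpha^2\sum_j2r_j\nu_j\lesssim\sum_{j\le J}\Big(\frac m{K_j}+1+J-j\Big)K_j^2\lesssim mK+K^2\lesssim N_*(m).
\]

\emph{Rough regime.} Here $K\ge m^{1+\gamma}$, $T\ge2M$ and $L\le3m^{1+\gamma/2}$. By \eqref{eq:rank}, a proposal is unserved with probability at most $(3m^{-\gamma/2})^{r_J}\le Cm^{-2}$.

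For a served proposal, put $z=1/\hat f(V_i)\le1/b$ and $Y=e^{-1}\hat f(V_i)W^*(V_i,z)$. The choice of $\nu_J$ gives $q^2z^2v\le\log m$ and $qzHK/(\alpha\nu_J)\le(\log m)/K\le1/2$. By Lemma~\ref{lem:block}(iii), $Y>0$ and $\E[Y^q\mid\mathcal H]\le Cm$. Thus $A_i=T\wedge Y\in[0,T]$. Since $T^{q-1}\ge m^2$, the truncation changes the mean by
\[
\E[(Y-T)_+\mid\mathcal H]\le T^{1-q}\,\E[Y^q\mid\mathcal H]\le C/m .
\]
By part (i), $\E[Y\mid\mathcal H]$ is within $Ce^{-K}$ of $\hat fe^u$, where $u=(f_J-\hat f)/\hat f$ and $|u|\le C$. Moreover,
\[
|\hat fe^u-f_J|=\hat f\,|e^u-1-u|\le C(f_J-\hat f)^2 .
\]
Hence $|g_i-f|\le C(2^{-Js}+(\hat f-f)^2+1/m)$ at $V_i$. Together with \eqref{eq:pilot}, this proves \eqref{eq:goal}. The blocks cost
\[
2r_J\nu_J\alpha^2\lesssim K^2/\log m\asymp N_*(m).
\]
This completes the proof.\qed

\end{document}
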